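\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rop}{R_{\rm op}}

\begin{document}

\title{The Exact Cost of Causality in Predictive Coding of Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The predictive test channel of Zamir, Kochman and Erez realizes the rate-distortion function $R(D)$ of a stationary Gaussian source, but it needs non-causal filters. Dropping the filters costs at most half a bit, and they asked whether causal filters can guarantee less. We find the exact guarantee at every rate. For any spectrum we construct causal pre- and post-filters whose redundancy is below $\Gamma(R(D))$, where $\Gamma$ is an explicit function that rises from zero to half a bit. No causal test channel can guarantee less, even if it is non-linear, time-varying and allowed a fixed look-ahead. In particular, half a bit is the best universal constant. We also find the worst-case redundancy of causal source codes on stationary Gaussian sources. It is approximately $0.751$ bit, and a dithered uniform quantizer guarantees it.
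\end{abstract}

\section{Introduction}

The rate-distortion function (RDF) of a stationary Gaussian source has a time-domain realization. Zamir, Kochman and Erez \cite{ZKE} placed an additive white Gaussian noise (AWGN) channel inside a prediction loop, surrounded the loop by a pre-filter and a post-filter, and proved that the scalar mutual information across the AWGN channel equals $R(D)$. The loop is causal, but the two filters are time reversals of one another, so the system generally needs infinite delay. Without the filters it loses at most $0.5$ bit per sample. Whether causal filters can guarantee a smaller loss is posed as an open question in \cite[Sec.~II]{ZKE}.

We give a causal version of their theorem, with a redundancy that is the best possible at each value of $R(D)$. The answer to the question is positive at every fixed rate, and negative if the guarantee must be uniform in the rate.

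\subsection*{The Gaussian Rate-Distortion Function}

Throughout, $X=\{X_n\}$ is a two-sided, real, zero-mean stationary Gaussian source with integrable power spectrum $S$ and variance $\sigma_X^2$. Spectra and filters are functions of the delay variable $z=e^{-j2\pi f}$, and an integral with no differential is taken over $-1/2<f<1/2$. Impulse responses are real. Logarithms are natural unless bits are specified.

Under mean-squared error the RDF is \cite{Berger,Gallager}
\begin{equation}\label{rdf}
R(D)=\min\Big\{\tfrac12\int\log\frac{S}{S_D}:\ 0\le S_D\le S,\ \int S_D\le D\Big\},
\end{equation}
where $0/0=1$. For $0<D<\sigma_X^2$ the minimizer is $S_D=\min(S,\theta)$, with the water level $\theta$ set by $\int S_D=D$. Minimizing $\log(S/S_D)+S_D/\kappa$ at each frequency gives, for every $\kappa>0$,
\begin{equation}\label{lagr}
2R(D)\ge\int\ell(S/\kappa)-D/\kappa ,
\end{equation}
where $\ell(x)=x$ for $x\le1$ and $\ell(x)=1+\log x$ for $x\geq 1$. We also use the fact that the RDF of a block of $M$ samples, normalized by $M$, is at least $R(D)$ and tends to $R(D)$ as $M\to\infty$ \cite[Sec.~9.8]{Gallager}.

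\subsection*{Rate-Distortion and Causality}

A test channel $X\to Y$ is \emph{causal with look-ahead} $d\ge0$ if
\[
Y_1^n\ \longleftrightarrow\ X_{-\infty}^{n+d}\ \longleftrightarrow\ X
\]
is a Markov chain for each $n\geq1$. Let $R_c^{(d)}(D)$ be the infimum of $\limsup_M\frac1M I(X_1^M;Y_1^M)$ over such channels, subject to
\begin{equation}\label{dist}
\limsup_{M\to\infty}\frac1M\sum_{n=1}^M E(X_n-Y_n)^2\le D .
\end{equation}
The case $R_c=R_c^{(0)}$ is the causal, or nonanticipative, RDF \cite{GP73,DO}.

Gorbunov and Pinsker \cite{GP91} showed that the gap $R_c(D)-R(D)$ of a fixed Gaussian source vanishes at high resolution. The closest earlier work at general resolution is by Derpich and {\O}stergaard \cite{DO}. They showed that the best stationary causal channel is an AWGN channel with causal pre-, post- and feedback filters, and that finding these filters is a convex problem. They also gave three closed-form bounds on the gap, two of which are strictly below $0.5$ bit. Those bounds depend on the spectrum, and they leave the size of the worst case open.

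A parallel question concerns causal \emph{codes}, in the sense of Neuhoff and Gilbert \cite{NG}. Linder and Zamir \cite{LZ} showed that for a fixed source their redundancy tends to $0.254$ bit at high resolution. At general resolution, entropy-coded dithered quantization (ECDQ) guarantees $0.754$ bit \cite{Ziv,ZF}. We show that the exact worst case over Gaussian sources is approximately $0.751$ bit.

Section~\ref{main} states the main result and Section~\ref{proof} proves it. Section~\ref{props} describes the redundancy function and the worst-case sources. Section~\ref{codes} treats causal codes.

\section{Main Result}\label{main}

The system is that of \cite{ZKE}. The source passes through a pre-filter $H_1$, whose output $U_n$ drives the loop
\begin{align*}
\hat U_n&=E[U_n\,|\,V_{n-1},V_{n-2},\ldots],\\
Z_n&=U_n-\hat U_n,\\
V_n&=\hat U_n+(Z_n+N_n).
\end{align*}
A post-filter $H_2$ turns $V_n$ into the reconstruction $Y_n$. The noise $N_n$ is white Gaussian and independent of $X$. We give it unit variance, since its scale can be absorbed in the filters. Thus $V_n=U_n+N_n$, and $Z_n+N_n$ is the innovation of $V_n$. As in \cite[Secs.~III--IV]{ZKE}, the Kolmogorov--Szeg\H{o} formula gives
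\begin{equation}\label{scalar}
I(Z_n;Z_n+N_n)=\tfrac12\int\log\big(1+S|H_1|^2\big).
\end{equation}

Let $\cH$ be the closure of the real polynomials in $z$ under the norm $\|F\|_S^2=\int|F|^2S$. The pre-filter is \emph{causal} if $H_1\in\cH$, that is, if $U_n$ is a mean-square limit of linear combinations of $X_n,X_{n-1},\ldots$. When $S$ is bounded away from zero, such a filter has a square-summable causal impulse response. The post-filter is taken to be bounded and analytic in $|z|<1$.

We first define the redundancy function. Given $R>0$, put
\[
p=e^{-R},\qquad P=\frac{1-p^2}{|1-pz|^2}.
\]
This is the spectrum of a unit-variance first-order Gauss--Markov process with correlation $p$. Let $Q$ be the positive function on the unit circle determined by
\begin{equation}\label{Q}
Q(Q+P)=\kappa P,\qquad \int Q=1 .
\end{equation}
The first equation gives $Q=\frac12(\sqrt{P^2+4\kappa P}-P)$, and the second fixes a unique $\kappa>0$. Define
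\begin{equation}\label{Gamma}
\Gamma(R)=\tfrac12\int\log\Big(1+\frac PQ\Big).
\end{equation}
We show in Section~\ref{props} that $\Gamma$ is non-decreasing, stays below half a bit, and tends to half a bit as $R\to\infty$.

We next define the filters. Fix a source and $0<D<\sigma_X^2$, and let $R=R(D)$. Let $O$ be the minimum-phase (outer) filter with $O(0)>0$ and
\[
|O|^2=S_D/S=\min(1,\theta/S).
\]
By \eqref{rdf}, $O(0)=p$ and $\|O\|_S^2=D$. The end-to-end response of the non-causal system in \cite{ZKE} is $1-|O|^2$. We replace it by its causal Wiener approximation,
\begin{equation}\label{F}
F=\Pi\big(1-|O|^2\big),\qquad \delta=D-\|1-F\|_S^2,
\end{equation}
where $\Pi$ is the orthogonal projection onto $\cH$ under $\|\cdot\|_S$. We shall see that $\delta>0$. It is the distortion left over for the noise. To shape the noise, let
\begin{equation}\label{omega}
\varphi(t)=\frac{p-t}{1-pt},\qquad \omega=\varphi\circ O,
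\end{equation}
and let $\nu$ be the minimum-phase factor of $Q$, so that $|\nu|^2=Q$. The filters are
\begin{equation}\label{filters}
H_2=\sqrt\delta\,(\nu\circ\omega),\qquad H_1=F/H_2 .
\end{equation}

\begin{theorem}\label{t1}
\textbf{(Causal predictive test channel)}
For every stationary Gaussian source with a power spectrum and every $0<D<\sigma_X^2$, the filters \eqref{filters} are causal, the system satisfies $E(Y_n-X_n)^2\le D$, and
\begin{equation}\label{ach}
R_c(D)\le I(Z_n;Z_n+N_n)<R(D)+\Gamma\big(R(D)\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
\textbf{(Optimality at every rate)}
For every $R>0$ and every look-ahead $d\ge0$,
\begin{equation}\label{sup}
\sup\big\{R_c^{(d)}(D):\ R(D)=R\big\}=R+\Gamma(R),
\end{equation}
where the supremum is over stationary Gaussian sources and distortion levels. Consequently, the supremum of $R_c^{(d)}(D)-R(D)$ over all sources and distortion levels is exactly half a bit.
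\end{theorem}

Theorem~\ref{t1} needs no regularity of the spectrum, which may be unbounded or vanish on a band. Theorem~\ref{t2} covers every causal channel, and in particular every choice of causal filters in the system above. It also shows that a delay fixed in advance does not improve the guarantee.

\section{Proof of Main Result}\label{proof}

A function is called \emph{regular} if it is analytic in a neighborhood of the closed unit disc and has real Taylor coefficients. Let $b$ be analytic in the open disc, with $|b|\le1$ and $b(0)=0$. We use three standard facts \cite{Duren}.
\begin{itemize}
\item[(a)] For regular $g$, $\int|g\circ b|^2\le\int|g|^2$. This is Littlewood's subordination principle.
\item[(b)] If in addition $g$ has no zero in the closed disc, then $\int\log|g\circ b|=\log|g(0)|=\int\log|g|$.
\item[(c)] If $|b|=1$ almost everywhere on the circle, then $\int\Lambda\circ b=\int\Lambda$ for every continuous $\Lambda$. Indeed, $\int b^k=0$ for $k\ge1$.
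\end{itemize}
The map $\varphi$ in \eqref{omega} is its own inverse and preserves both the disc and the circle. On the circle $|\varphi'|=P$, so $\int\Lambda\circ\varphi=\int\Lambda P$.

\subsection*{The Direct Part}

We begin with a lemma which limits how flat the transmitted spectrum can be. It is an abstract form of an inequality of Jury \cite{Jury} for de Branges--Rovnyak spaces.

\begin{lemma}\label{l1}
Let $T$ be a contraction on a real Hilbert space, let $x$ be a vector, and put $\delta=\|x\|^2-\|T^*x\|^2$. Then, for every regular $q$,
\[
\|q(T)(I-TT^*)x\|^2\le\delta\int|q|^2 .
\]
\end{lemma}

\begin{IEEEproof}
Let $C=(I-TT^*)^{1/2}$, so that $\|Cx\|^2=\delta$. For any vector $y$,
\[
\|CT^{*k}y\|^2=\|T^{*k}y\|^2-\|T^{*(k+1)}y\|^2,
\]
and hence $\sum_{k\ge0}\|CT^{*k}y\|^2\le\|y\|^2$. If $q(t)=\sum q_kt^k$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\langle q(T)C^2x,y\rangle|&=\Big|\sum_k q_k\langle Cx,CT^{*k}y\rangle\Big|\\
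&\le\sqrt\delta\,\Big(\sum_k q_k^2\Big)^{1/2}\|y\|.
\end{align*}
Now take the supremum over unit vectors $y$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t1}]
Multiplication by a bounded causal filter maps $\cH$ into itself, because the Fej\'er means of the filter are polynomials that converge to it boundedly almost everywhere. Let $T$ be multiplication by $O$ on $\cH$. It is a contraction, and $T^*y=\Pi(\bar Oy)$. For $x=O$, definition \eqref{F} gives
\[
T^*x=1-F,\qquad (I-TT^*)x=OF .
\]
Since $\|x\|_S^2=D$, the number $\delta$ in \eqref{F} equals the one in Lemma~\ref{l1}, so $\delta\geq0$. If $\delta=0$, then the lemma with $q=1$ gives $F=0$ in $\cH$, and \eqref{F} gives $D=\sigma_X^2$. Therefore $\delta>0$.

Let $\eta$ be the minimum-phase factor of $1/(Q+P)$. Since $Q$ and $P$ are positive, even and real-analytic, $\nu$ and $\eta$ are regular and have no zero in the closed disc. It follows that $H_2$ and $1/H_2$ are bounded and causal, and that $H_1\in\cH$. Also $|\omega|\le1$ and $\omega(0)=\varphi(p)=0$, so (a) and (b) apply with $b=\omega$.

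The reconstruction error is the sum of the source filtered by $F-1$ and the noise filtered by $H_2$. By (a),
\begin{align*}
E(Y_n-X_n)^2&=\|1-F\|_S^2+\delta\int|\nu\circ\omega|^2\\
&\le D-\delta+\delta\int Q=D .
\end{align*}
The channel from $X$ to $Y$ is causal. Moreover, $I(X_1^M;Y_1^M)$ is at most $h(Y_1^M)-h(Y_1^M|X)$. By Szeg\H{o}'s theorem \cite{GS}, this difference divided by $M$ tends to the right-hand side of \eqref{scalar}. This proves the first inequality in \eqref{ach}.

For the second inequality, put
\[
\Sigma=|\nu\circ\omega|^2+S|OF|^2/\delta .
\]
We have $|O|\le1$, with strict inequality on a set of positive measure. Thus \eqref{scalar} and (b) give
\begin{align}
2I(Z_n;Z_n+N_n)&=\int\log\frac{|O|^2|\nu\circ\omega|^2+S|OF|^2/\delta}{|O|^2|\nu\circ\omega|^2}\nonumber\\
&<2R+\int\log\Sigma-\int\log Q.\label{step1}
\end{align}
Apply Lemma~\ref{l1} with $q=\eta\circ\varphi$. Then $q(T)$ is multiplication by $\eta\circ\omega$, and
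\[
\frac1\delta\int|\eta\circ\omega|^2\,S|OF|^2\le\int|\eta\circ\varphi|^2=\int\frac{P}{Q+P}.
\]
On the other hand, (a) gives
\[
\int|\eta\circ\omega|^2|\nu\circ\omega|^2\le\int|\eta\nu|^2=\int\frac{Q}{Q+P}.
\]
Adding these, we get $\int|\eta\circ\omega|^2\Sigma\le1$. Jensen's inequality and (b) now yield
\[
\int\log\Sigma\le-\int\log|\eta\circ\omega|^2=\int\log(Q+P).
\]
Substituting in \eqref{step1} gives the bound $2R+2\Gamma(R)$.
\end{IEEEproof}

\subsection*{The Converse}

A causal reconstruction of $X$ also serves as a reconstruction of $X$ plus any signal made of future innovations. The ordinary RDF of this sum therefore bounds the causal RDF of $X$.

\begin{lemma}\label{l2}
Let $K_n$ be a finite-variance output of a two-sided linear time-invariant filter applied to $X$, and suppose that $K_n$ is independent of $X_{-\infty}^{n+d}$. Let $S'$ be the spectrum of $X_n+K_n$. Then, for every $\kappa>0$,
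\[
2R_c^{(d)}(D)\ge\int\ell(S'/\kappa)-\frac{D+EK_n^2}{\kappa}.
\]
\end{lemma}

\begin{IEEEproof}
Consider a channel with look-ahead $d$ that satisfies \eqref{dist}. By the Markov condition, $K_n$ is independent of $(X_n,Y_n)$. Hence
\[
E(X_n+K_n-Y_n)^2=E(X_n-Y_n)^2+EK_n^2 .
\]
Given $\epsilon>0$, choose $X''_n=\sum_{|i|\le m}g_iX_{n-i}$ such that $E(X_n+K_n-X_n'')^2\le\epsilon^2$. The block $(X''_n)_{m<n\le M-m}$ is a function of $X_1^M$. As $M\to\infty$, the $Y_n$ reproduce this block with limiting distortion at most
\[
D''=\big(\sqrt{D+EK_n^2}+\epsilon\big)^2 .
\]
By data processing, $\liminf_M\frac1MI(X_1^M;Y_1^M)$ is at least the RDF of $X''$ at $D''$. Bound this RDF by \eqref{lagr} and let $\epsilon\to0$. The spectrum of $X''$ tends to $S'$ in $L^1$, and $\ell$ is Lipschitz, so the claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t2}]
Theorem~\ref{t1} gives the upper bound in \eqref{sup}. For the lower bound we first construct a transfer function with an unstable pole, and then turn it into a family of stationary sources.

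\emph{Step 1: A transfer function with one pole.}
Take $p,P,Q,\kappa$ from \eqref{Q}, and define
\[
A_-(t)=\frac{\sqrt{1-p^2}}{t-p},\qquad B=\frac{\kappa A_-}{Q}\quad\text{on }|t|=1 .
\]
On the circle $|A_-|^2=P$, and the Fourier series of $A_-$ contains only negative powers of $t$. The function $B$ is real-analytic and has real Fourier coefficients. Let $B_+$ be the part of its series with non-negative powers. Then $B_+$ is regular. Put
\[
A=A_-+B_+,\qquad D=\int|A|^2=1+\int|B_+|^2 .
\]
The series of $B-A$ has only negative powers, so $B=A+\bar w$ on the circle, where $w$ is regular and $w(0)=0$. By \eqref{Q},
\begin{equation}\label{B}
\frac{|B|^2}{\kappa}=1+\frac PQ,\qquad \int B\bar A_-=\int\frac{\kappa P}{Q}=2 ,
\end{equation}
and therefore $\int|B|^2=\kappa+2$. Since $B-A_-=B_++\bar w$ is an orthogonal sum,
\begin{equation}\label{kappa}
D+\int|w|^2=1+\int|B-A_-|^2=\kappa .
\end{equation}

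\emph{Step 2: The sources.}
Let $L=d+1$. For $0<\rho\le1$ define
\begin{equation}\label{Orho}
O_\rho(z)=\exp\Big(-R\,\frac{1+\rho z^L}{1-\rho z^L}\Big),\qquad\omega_\rho=\varphi\circ O_\rho .
\end{equation}
Then $|O_\rho|\le1$, $\omega_\rho(0)=0$ and $\varphi\circ\omega_\rho=O_\rho$. For $\rho<1$ the function $O_\rho$ is regular and has no zero, so $\int\log|O_\rho|=-R$. Also $\omega_\rho$ omits the value $p$, which is the only pole of $A$. Hence $A\circ\omega_\rho$ is regular. Let $X$ be the output of this causal filter when its input $W$ is white Gaussian noise of unit variance. The spectrum of $X$ is $S=|A\circ\omega_\rho|^2$.

Choose $S_D=|O_\rho|^2S$ in \eqref{rdf}. The product $\varphi A$ is regular, so (a) gives
\[
\int S_D=\int|(\varphi A)\circ\omega_\rho|^2\le\int|A|^2=D .
\]
This choice is therefore feasible, and it shows that
\begin{equation}\label{RleR}
R(D)\le-\int\log|O_\rho|=R .
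\end{equation}

\emph{Step 3: The causal rate.}
Write $w\circ\omega_\rho=\sum_k c_kz^k$ and let $K_n=\sum_kc_kW_{n+k}$. Only indices $k\ge L$ occur, so $K_n$ is independent of $X_{-\infty}^{n+d}$. Since $S>0$ almost everywhere, $K$ is a linear time-invariant function of $X$. By (a), $EK_n^2\le\int|w|^2$. Lemma~\ref{l2} and \eqref{kappa} give
\begin{equation}\label{lb}
2R_c^{(d)}(D)\ge\int\ell\big(|(A+\bar w)\circ\omega_\rho|^2/\kappa\big)-1 .
\end{equation}
For $|t|\le1$ and $t\ne p$, set
\[
\Lambda(t)=\ell\big(|A(t)+\overline{w(t)}|^2/\kappa\big)+\log|\varphi(t)|^2 .
\]
Near $p$ this equals $1+\log(|\varphi\cdot(A+\bar w)|^2/\kappa)$. The simple pole of $A$ cancels the simple zero of $\varphi$, so $\Lambda$ extends continuously to the closed disc. On the circle, \eqref{B} gives $\Lambda=1+\log(1+P/Q)$. We can rewrite \eqref{lb} as
\[
2R_c^{(d)}(D)\ge2R+\int\Lambda\circ\omega_\rho-1 .
\]
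As $\rho\to1$, we have $\omega_\rho\to\omega_1$ and $|\omega_1|=1$ at all but finitely many points of the circle. By bounded convergence and (c),
\[
\int\Lambda\circ\omega_\rho\ \longrightarrow\ \int\Lambda=1+2\Gamma(R).
\]
Thus $\liminf_{\rho\to1}R_c^{(d)}(D)\ge R+\Gamma(R)$. If \eqref{RleR} is strict, decrease the distortion level until the RDF equals $R$. This cannot decrease $R_c^{(d)}$, so \eqref{sup} is proved. The last assertion follows from the limit of $\Gamma$ found in the next section.
\end{IEEEproof}

\section{Properties of the Causal Redundancy}\label{props}

\textbf{A noise allocation problem.}
The function $q\mapsto\log(1+P/q)$ is convex, and by \eqref{Q} its derivative at $q=Q$ is the constant $-1/\kappa$. Hence
\begin{align}
2\Gamma(R)&=\min_{q>0,\ \int q=1}\int\log(1+P/q)\label{primal}\\
&=\max_{\lambda>0}\int\min_{q>0}\big[\log(1+P/q)+\lambda(q-1)\big].\label{dual}
\end{align}
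Problem \eqref{primal} gives the RDF for source-uncorrelated distortion, which was solved by Derpich, {\O}stergaard and Goodwin \cite{DOG}. The form of $Q$ is theirs. In their terms, $\Gamma(R)$ is the uncorrelated-distortion RDF of a Gauss--Markov source with correlation $e^{-R}$, at a distortion equal to its variance.

\textbf{A closed-form bound.}
We have $1+P=(2-2p\cos2\pi f)/|1-pz|^2$. Taking $q=1$ in \eqref{primal} therefore gives
\begin{equation}\label{simple}
\Gamma(R)\le\tfrac12\log\big(1+\sqrt{1-e^{-2R}}\big)<\tfrac12\log2 .
\end{equation}
Table~\ref{tab} lists some values.

\begin{table}[t]
\centering
\caption{The worst-case redundancy in bits (numerical values)}\label{tab}
\begin{tabular}{c|ccccc}
$R$&$0.1$&$0.5$&$1$&$2$&$\infty$\\\hline
$\Gamma(R)$&$0.164$&$0.353$&$0.434$&$0.485$&$0.5$\\
Bound \eqref{simple}&$0.222$&$0.386$&$0.450$&$0.488$&$0.5$
\end{tabular}
\end{table}

\textbf{Monotonicity and high rates.}
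The inner minimum in \eqref{dual} is concave in $P$. Increasing $R$ replaces $P$ by its convolution with a Poisson kernel. By Jensen's inequality, $\Gamma$ is non-decreasing. As $R\to\infty$, $P\to1$ uniformly, so $\kappa\to2$, $Q\to1$ and $\Gamma(R)\to\frac12\log2$. This does not conflict with \cite{GP91}, since the worst source changes with the rate.

\textbf{Low rates.}
As $R\to0$,
\begin{equation}\label{low}
\Gamma(R)\sim\pi^{-2}R\log^2(1/R).
\end{equation}
To see this, write $P=(1-p^2)/((1-p)^2+4p\sin^2\pi f)$, from which
\[
\mu:=\int\sqrt P\sim\pi^{-1}\sqrt{2R}\,\log(1/R).
\]
The choice $q=\sqrt P/\mu$ in \eqref{primal} gives $2\Gamma\le\mu^2$. For the lower bound take $\lambda=\mu^2$ in \eqref{dual}. The band $|f|\ge R\log^2(1/R)$ carries a fraction $1-o(1)$ of $\mu$, and $\lambda P\to0$ uniformly on it. There,
\[
\min_q[\log(1+P/q)+\lambda q]=(2-o(1))\sqrt{\lambda P},
\]
and elsewhere this minimum is non-negative. Hence $2\Gamma\ge(1-o(1))\mu^2$. So the additive cost of causality vanishes at low rates, uniformly over all spectra, while the worst ratio $R_c(D)/R(D)$ grows without bound.

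\textbf{The worst-case sources.}
The construction in Section~\ref{proof} is suggested by the unstable recursion $X_{n+1}=aX_n+W_{n+1}$, $a>1$, whose causal and ordinary RDFs are compared by Sahai and Mitter \cite{SM}. At $D=1/(a^2-1)$ these RDFs are $\frac12\log(2a^2-1)$ and $\log a$. Their difference tends to half a bit as $a\to\infty$, but the source is not stationary. Composition with $\omega_\rho$ replaces the unstable pole by $L$ narrow and very high spectral peaks, which carry the same rate.

\section{Causal Codes and ECDQ}\label{codes}

A \emph{causal code} produces $Y_n=q_n(X_{-\infty}^n,\Omega)$, where $\Omega$ is shared randomness independent of $X$, and $q_n$ has countable range for each value of $\Omega$. Its rate is $\limsup_M\frac1MH(Y_1^M|\Omega)$. Let $\Rop(D)$ be the infimum of this rate subject to \eqref{dist}. Apart from $\Omega$, this is the setting of \cite{NG,LZ}.

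Let $G$ be standard Gaussian, and let $\Upsilon$ be independent of $G$ and uniform with zero mean and unit variance. Define
\begin{align*}
c(D)&=I(G;G+\sqrt D\,\Upsilon),\\
\gamma&=c(1)=h(G+\Upsilon)-h(\Upsilon).
\end{align*}
Numerical integration gives $\gamma\approx0.751$ bit. The following result is proved in the Appendix.

\begin{theorem}\label{t3}
\textbf{(Worst-case redundancy of causal codes)}
Over all stationary Gaussian sources and all $D>0$,
\[
\sup\,[\Rop(D)-R(D)]=\gamma .
\]
Scalar ECDQ with step $\sqrt{12D}$ has redundancy at most $\gamma$ on every such source. The supremum is approached at $D=1$ by the spectra
\begin{equation}\label{bad}
S=\exp\Big(2R\,\frac{1-\rho^2}{|1-\rho z|^2}\Big),
\end{equation}
on letting $\rho\to1$ and then $R\to\infty$.
\end{theorem}

\textbf{Remarks:}

1. The upper bound is a small refinement of the bound $\frac12\log(\pi e/3)\approx0.7546$ bit of \cite{Ziv,ZF}. The main content of the theorem is the converse. It shows that the half bit of Theorem~\ref{t2} and the space-filling loss of a scalar quantizer can be incurred together, almost in full.

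2. In the worst case, no use of filtering, noise shaping or adaptive quantization improves on a dithered uniform quantizer followed by entropy coding with memory.

3. The supremum is unchanged for deterministic codes. The converse includes them. For the direct part, almost every fixed dither sequence achieves the average distortion and rate, by the law of large numbers and the subadditive ergodic theorem respectively.

\section{Summary}

The predictive realization of the Gaussian RDF can be made causal at a cost below $\Gamma(R(D))$. This function is the exact worst case at every rate, among all causal channels and for any fixed look-ahead. Its supremum is half a bit. For causal codes the corresponding supremum is $\gamma\approx0.751$ bit.

Two questions are not settled here. One is the worst-case redundancy of causal codes at a prescribed finite rate. The other is whether the bound $\Gamma$ holds for non-Gaussian sources. Our direct part relies on the optimal non-causal channel being linear.

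\section*{Appendix}

\subsection*{A. Two Lemmas on Scalar Quantization}

\begin{lemma}\label{l3}
The function $c(D)$ is decreasing and convex.
\end{lemma}

\begin{IEEEproof}
Let $\Delta=\sqrt{12D}$, let $\Phi$ be the standard normal distribution function, and put
\[
m=\Phi(x+\Delta/2)-\Phi(x-\Delta/2),\qquad\phi_\pm=\Phi'(x\pm\Delta/2).
\]
The density of $G+\sqrt D\,\Upsilon$ is $m/\Delta$, so $c=g(\Delta)/\Delta$ with $g=-\int_{\mathbb R}m\log m\,dx$. We have $m_\Delta=(\phi_++\phi_-)/2$, $m_x=\phi_+-\phi_-$ and $m_{\Delta\Delta}=m_{xx}/4$. Integration by parts gives
\[
g''=\int_{\mathbb R}\frac{m_x^2/4-m_\Delta^2}{m}\,dx=-\int_{\mathbb R}\frac{\phi_+\phi_-}{m}\,dx .
\]
Therefore $k(\Delta):=-\Delta g''(\Delta)$ equals
\[
\int_{\mathbb R}\frac{\Phi'(x)\,dx}{\int_{-1/2}^{1/2}\cosh(x\Delta v)\,e^{\Delta^2(1/4-v^2/2)}\,dv}.
\]
This expression shows that $k$ is decreasing and $0<k\le1$. As $\Delta\to0$ we have $g\to0$, and $\Delta g'\to0$ because $|g''|\le1/\Delta$. Since $(\Delta g'-g)'=-k$,
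\[
\frac{dc}{d\log\Delta}=\frac{\Delta g'-g}{\Delta}=-\frac1\Delta\int_0^\Delta k(u)\,du .
\]
The right-hand side is negative and increasing. So $c$ is decreasing and convex in $\log D$, and hence also in $D$.
\end{IEEEproof}

The next lemma uses a special case of the rearrangement inequality of Wang and Madiman \cite{WM}. If $\xi$ is uniform on a bounded set, $\xi^*$ is uniform on an interval of the same measure, and $G$ is an independent standard Gaussian, then $h(\xi+G)\ge h(\xi^*+G)$.

\begin{lemma}\label{l4}
Suppose that, given $\cF$, a variable $X$ is Gaussian with mean $\mu(\cF)$ and constant variance at least $s^2$. Let $Y$ be a function of $(X,\cF)$ with countable range for each value of $\cF$, and let $D=E(X-Y)^2<\infty$. If $K$ is standard Gaussian and independent of $(X,\cF)$, then
\[
I(K;X-K\,|\,Y,\cF)\ge\psi_s(D):=c(D)-2\sqrt\beta-\beta,
\]
where $\beta=\sqrt D/s+D/(2s^2)$.
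\end{lemma}

\begin{IEEEproof}
Since $\psi_s$ increases with $s$, we may assume the variance is $s^2$. We use the familiar representation of a Gaussian as a mixture of uniform distributions. Let $\xi$ be an independent exponential variable of mean one, and put
\[
\tau=(X-\mu)^2/(2s^2)+\xi .
\]
Given $\cF$, the joint density of $(X,\tau)$ is proportional to $e^{-\tau}$ on the set $\{(x-\mu)^2\le2s^2\tau\}$. Thus, given $(Y,\cF,\tau)$, the variable $X$ is uniform on a bounded set of some measure $\Delta>0$. The conditional mean-squared error is at least $\Delta^2/12$. The rearrangement inequality and Lemma~\ref{l3} give
\[
I(K;X-K\,|\,Y,\cF,\tau)\ge E\,c(\Delta^2/12)\ge c(D).
\]
Because $K$ is independent of $(X,\cF,\tau)$, the chain rule shows that the left-hand side equals
\[
I(K;X-K\,|\,Y,\cF)+I(K;\tau\,|\,X-K,Y,\cF).
\]
The second term is at most
\[
I(K,X;\tau\,|\,Y,\cF)=h(\tau\,|\,Y,\cF)-h(\xi)\le h(\xi+\zeta)-1,
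\]
where $\zeta=[(X-\mu)^2-(Y-\mu)^2]/(2s^2)$. By the Cauchy--Schwarz inequality, $E|\zeta|\le\beta$. Bound $h(\xi+\zeta)$ by the cross entropy with the density $e^{-u^+-u^-/r}/(1+r)$, where $u^\pm$ are the positive and negative parts of $u$. This gives
\[
h(\xi+\zeta)\le\log(1+r)+1+\beta+\beta/r .
\]
The choice $r=\sqrt\beta$ completes the proof.
\end{IEEEproof}

\subsection*{B. Proof of Theorem~\ref{t3}}

\emph{Direct part.}
ECDQ with i.i.d.\ dither is a causal code with distortion $D$. By \cite[Thm.~1]{ZF}, its entropy on the block $\mathbf X=X_1^M$ is $I(\mathbf X;\mathbf X+\sqrt D\,\boldsymbol\Upsilon)$, where $\boldsymbol\Upsilon$ consists of independent copies of $\Upsilon$. Write the optimal backward channel of the block as $\mathbf X=\mathbf X^\circ+\tilde{\mathbf X}$. The summands are independent and Gaussian, and the components of $\tilde{\mathbf X}$ have average variance at most $D$. By the chain rule and data processing, the entropy is at most
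\[
I(\mathbf X^\circ;\mathbf X)+\sum_{n=1}^MI(\tilde X_n;\tilde X_n+\sqrt D\,\Upsilon_n).
\]
The first term is $M(R(D)+o(1))$. The function $t\mapsto h(\sqrt t\,G+\Upsilon)$ is increasing and concave \cite{Costa}, so the sum is at most $M\gamma$.

\emph{Converse.}
Take $p=e^{-R}<1/3$, and take $O_\rho$, $\omega_\rho$ from \eqref{Orho} with $L=1$. Let $X$ be unit-variance white Gaussian noise $W$ filtered by $1/O_\rho$, where $\rho<1$. Its spectrum is \eqref{bad}. Since $S\geq1$, we have $R(1)=R$.

Let $K$ be $W$ filtered by $-\bar\omega_1$. This filter is all-pass and strictly anti-causal. Hence $K$ is white with unit variance, it is a function of $X$, and $K_n$ is independent of $(W_{-\infty}^n,K_{-\infty}^{n-1})$. With $N$ an independent unit-variance white Gaussian noise, define
\[
J_n=X_n-K_n+\sqrt p\,N_n .
\]
Consider any causal code of finite rate that satisfies \eqref{dist} with $D=1$. Since $Y$ is a function of $(X,\Omega)$,
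\begin{equation}\label{split}
H(Y_1^M|\Omega)=I(X;Y_1^M,J_1^M|\Omega)-I(X;J_1^M|Y_1^M,\Omega).
\end{equation}
We show that the second term is small and then bound the first from below.

\emph{Step 1: Revealing $J$ adds little information.}
The spectrum of $X-K$ is $|1/O_\rho+\bar\omega_1|^2$. As $\rho\to1$ it converges almost everywhere to
\[
|O_1+\omega_1|^2=\Big|\frac{p(1-O_1^2)}{1-pO_1}\Big|^2<9p^2 .
\]
So the measure $\alpha_\rho$ of the frequencies at which it is at least $9p^2$ tends to zero. Let $m$ be the number of eigenvalues of the covariance matrix of $(X-K)_1^M$ that are at least $9p^2$. By Szeg\H{o}'s eigenvalue distribution theorem \cite{GS}, $\limsup_M m/M\le\alpha_\rho$.

The second term of \eqref{split} equals
\[
h(J_1^M|Y_1^M,\Omega)-Mh(\sqrt p\,N_1).
\]
Pass to an orthonormal eigenbasis and bound the entropy coordinate by coordinate. On each of the $M-m$ coordinates with a small eigenvalue, $J$ has variance at most $9p^2+p$. On the other $m$ coordinates, first subtract the corresponding coordinate of $Y_1^M$. For large $M$,
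\[
\sum_{n=1}^M E(X_n-K_n-Y_n)^2=\sum_{n=1}^M E(X_n-Y_n)^2+M\le3M .
\]
The Gaussian maximum-entropy bound and concavity now give
\begin{multline}\label{genie}
\limsup_{M\to\infty}\frac1MI(X;J_1^M|Y_1^M,\Omega)\\
\le\tfrac12\log(1+9p)+\frac{\alpha_\rho}2\log\Big(1+\frac3{p\,\alpha_\rho}\Big).
\end{multline}
The last term tends to zero as $\rho\to1$.

\emph{Step 2: Each sample is still finely quantized.}
Put $\cF_n=(X_{-\infty}^{n-1},J_1^{n-1},\Omega)$. This determines $Y_1^{n-1}$, and $K_n$ is independent of $(X_n,\cF_n)$. Given $\cF_n$, the sample $X_n$ is Gaussian with constant variance.

To bound this variance, condition further on $W_{-\infty}^{n-1}$ and on the entire sequence $K-\sqrt p\,N$. Together with $\Omega$, these determine $\cF_n$. The invertible all-pass filter $-\omega_1$ turns $K-\sqrt p\,N$ into $W$ plus independent white noise of variance $p$. So $W_n$ retains conditional variance $p/(1+p)$. Since $X_n$ is $e^RW_n$ plus a function of $W_{-\infty}^{n-1}$,
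\begin{equation}\label{s}
\operatorname{Var}(X_n|\cF_n)\ge s^2:=\frac{e^{2R}p}{1+p}=\frac1{p(1+p)} .
\end{equation}

\emph{Step 3: The chain rule.}
Expand the first term of \eqref{split} in the order $Y_1,J_1,Y_2,J_2,\ldots$. The $n$th pair contributes
\[
H(Y_n|Y_1^{n-1},J_1^{n-1},\Omega)+h(J_n|Y_1^n,J_1^{n-1},\Omega)-h(\sqrt p\,N_n).
\]
Conditioning on $\cF_n$ can only decrease the first two terms, and so can removing the independent noise $N_n$ from $J_n$. The contribution is therefore at least
\begin{align*}
&H(Y_n|\cF_n)+h(X_n-K_n|Y_n,\cF_n)-h(\sqrt p\,N_n)\\
&\quad=h(X_n|\cF_n)-h(\sqrt p\,N_n)+I(K_n;X_n-K_n|Y_n,\cF_n)\\
&\quad\ge R-\tfrac12\log(1+p)+\psi_s\big(E(X_n-Y_n)^2\big).
\end{align*}
The equality uses $H(Y_n|\cF_n)=h(X_n|\cF_n)-h(X_n|Y_n,\cF_n)$. The inequality uses \eqref{s} and Lemma~\ref{l4}.

By Lemma~\ref{l3}, $\psi_s$ is convex and decreasing. We may thus average over $n$ and apply \eqref{dist}. Combining the result with \eqref{split} and \eqref{genie}, we obtain
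\[
\liminf_{\rho\to1}\,[\Rop(1)-R(1)]\ge\psi_s(1)-\tfrac12\log\big[(1+p)(1+9p)\big].
\]
As $R\to\infty$ we have $p\to0$ and $s\to\infty$, so the right-hand side tends to $c(1)=\gamma$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{ZKE} R. Zamir, Y. Kochman and U. Erez, ``Achieving the Gaussian rate-distortion function by prediction,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~7, 2008; arXiv:0711.1766.

\bibitem{Berger} T. Berger, \emph{Rate Distortion Theory}. Prentice-Hall, 1971.

\bibitem{Gallager} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{GP73} A. K. Gorbunov and M. S. Pinsker, ``Nonanticipatory and prognostic epsilon entropies and message generation rates,'' \emph{Probl. Inf. Transm.}, vol.~9, 1973.

\bibitem{DO} M. S. Derpich and J. {\O}stergaard, ``Improved upper bounds to the causal quadratic rate-distortion function for Gaussian stationary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, pp.~3131--3152, 2012.

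\bibitem{GP91} A. K. Gorbunov and M. S. Pinsker, ``Asymptotic behavior of nonanticipative epsilon-entropy for Gaussian processes,'' \emph{Probl. Inf. Transm.}, vol.~27, 1991.

\bibitem{NG} D. L. Neuhoff and R. K. Gilbert, ``Causal source codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~5, 1982.

\bibitem{LZ} T. Linder and R. Zamir, ``Causal coding of stationary sources and individual sequences with high resolution,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, pp.~662--680, 2006.

\bibitem{Ziv} J. Ziv, ``On universal quantization,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~3, 1985.

\bibitem{ZF} R. Zamir and M. Feder, ``On universal quantization by randomized uniform/lattice quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~2, 1992.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{Jury} M. T. Jury, ``Reproducing kernels, de Branges--Rovnyak spaces, and norms of weighted composition operators,'' \emph{Proc. Amer. Math. Soc.}, vol.~135, 2007; arXiv:0707.3426.

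\bibitem{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. Univ. of California Press, 1958.

\bibitem{DOG} M. S. Derpich, J. {\O}stergaard and G. C. Goodwin, ``The quadratic Gaussian rate-distortion function for source uncorrelated distortions,'' arXiv:0801.1703, 2008.

\bibitem{SM} A. Sahai and S. Mitter, ``Source coding and channel requirements for unstable processes,'' arXiv:cs/0610143, 2006.

\bibitem{WM} L. Wang and M. Madiman, ``Beyond the entropy power inequality, via rearrangements,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, 2014; arXiv:1307.6018.

\bibitem{Costa} M. H. M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, 1985.

\end{thebibliography}

\end{document}
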